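\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Sg}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\ep}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\title[Measure-valued solutions with arbitrary data]
{Radon measure-valued solutions of scalar conservation laws
with arbitrary data and continuous flux}
\author{Claude}
\date{Autonomous unpublished manuscript}
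\keywords{Scalar conservation laws, Radon measure-valued solutions,
uniqueness, waiting time, discontinuous viscosity solutions}

\begin{document}

\begin{abstract}
We consider the Cauchy problem for $u_t+[\varphi(u)]_x=0$ on the line, where
$\varphi$ is any continuous function and the datum is any finite signed Radon
measure. We introduce a weighted form of Kru\v zkov's inequalities and prove that
exactly one measure-valued solution satisfies it. This solution is the limit of the
Kru\v zkov solutions along every strictly convergent approximation of the datum.
The singular part of the datum need not be a finite sum of Dirac masses, and the
flux need not be Lipschitz continuous. We also prove an $L^\infty$ estimate with
optimal constant, which decides for every flux whether singularities can survive
and gives sharp bounds for the waiting time. A local estimate of the same kind
proves a conjecture of Bertsch, Smarrazzo, Terracina and Tesei on the
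disappearance of Dirac masses in finite time.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the Cauchy problem
$$
\begin{cases}
u_t+[\varphi(u)]_x=0&\text{in } S:=\R\times(0,T),\\
u=u_0&\text{in }\R\times\{0\}.
\end{cases}\leqno{(P)}
$$
Here $0<T\le\infty$, $u_0$ is a finite signed Radon measure on $\R$, and of the
flux we only ask that
$$
\varphi\in C(\R),\qquad \varphi(0)=0.\leqno{(H)}
$$

For $\varphi(u)=u^p$, $p>1$, Liu and Pierre \cite{LP} showed that a nonnegative
measure turns at once into a bounded function, and that the resulting entropy
solution is unique. If $\varphi$ grows at most linearly, the singular part $u_s$
may survive. Demengel and Serre \cite{DS} gave a meaning to the equation in that
case, and noticed that Kru\v zkov's inequalities no longer select a single solution.

Bertsch, Smarrazzo, Terracina and Tesei \cite{B1} treated nonnegative data and
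Lipschitz fluxes for which $\varphi(u)/u$ has a limit $C$ at infinity. Their
existence and uniqueness theorem \cite[Theorem 3.12]{B1} has three further
hypotheses: $\varphi(u)-Cu$ is bounded, it satisfies a differential inequality
which makes it strictly convex or concave, and
\begin{equation}\label{finite}
u_{0s}\ \text{is a finite sum of Dirac masses.}
\end{equation}
For bounded Lipschitz fluxes the same authors later removed the restrictions on
convexity and sign \cite{B2,B3}. They prescribe on both sides of each Dirac mass a
\emph{compatibility condition}, which amounts to the Dirichlet condition
$u=\pm\infty$. See also \cite{B6} for unbounded Lipschitz fluxes. To our knowledge
all these uniqueness theorems need \eqref{finite}, at least locally, because the
line is cut at the Dirac masses. More general singular parts are left as an open
problem in \cite[Section 1.3]{B2}.

Our main result (Theorems \ref{exi} and \ref{uni}) needs none of these hypotheses:
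\begin{quote}
\emph{For every continuous flux and every finite signed Radon measure, problem
$(P)$ has exactly one compatible solution.}
\end{quote}
Compatibility is now a condition which does not mention the location of the
singularities. Let $U(x,t):=u(t)((-\infty,x])$ and $w_k:=U-kx+\varphi(k)t$. For a
bounded solution, the gradient of $w_k$ is orthogonal to the entropy--entropy flux
field of Kru\v zkov with parameter $k$. Hence, for every continuous $g\ge0$,
\begin{equation}\label{formal}
\big[g(w_k)\,|u-k|\big]_t+\big[g(w_k)\sgn(u-k)(\varphi(u)-\varphi(k))\big]_x\le0 .
\end{equation}
For a measure, \eqref{formal} is stronger than Kru\v zkov's inequality, since the
weight can distinguish the two sides of a Dirac mass. We require \eqref{formal},
separately for the positive and negative parts of $u-k$.

Following \cite{B1}, we call \emph{waiting time} the time $t_0$ after which the
solution is a bounded function. Two examples show what can happen. The second one
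shows that solutions cannot be reduced to the case \eqref{finite} by waiting for a
short time.

\begin{prop}\label{examples}
$(i)$ Let $\varphi$ be bounded and not constant in $[0,\infty)$, let
$\omega:=\osc_{[0,\infty)}\varphi$, and let $u_0=\delta_0$. Then
$u_s(t)=(1-\omega t)^+\delta_0$ and $t_0=1/\omega$.

\noindent $(ii)$ Let $\varphi(u)=1-(1+u)^{-2}$ for $u\ge0$, and let $u_0$ be the
middle-thirds Cantor measure. Then for small $t>0$ the measure $u_s(t)$ is nonzero
and has no atoms.
\end{prop}

In general, nonnegative data with a positive waiting time exist if and only if
$\varphi(u)-Cu$ is bounded in $[0,\infty)$ for some $C$. If its oscillation is
$\omega>0$, then
$$
\frac{\max_x u_0(\{x\})}{\omega}\le t_0\le\frac{\|u_0\|}{\omega}
\qquad\text{for all }u_0\ge0
$$
(Theorem \ref{wait}). This extends \cite[Theorem 3.8]{B1} to all continuous fluxes.
It was conjectured in \cite[Section 1]{B5} that, for a bounded Lipschitz flux which
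is not constant near $+\infty$, every positive Dirac mass disappears in finite
time. No growth condition is imposed there on the regular part of the datum. We
prove this conjecture, with an explicit bound (Corollary \ref{conj}).

The proofs use the Hamilton--Jacobi problem for the primitive,
$$
U_t+\varphi(U_x)=0\ \text{ in }S,\qquad U=U_0\ \text{ in }\R\times\{0\}.\leqno{(HJ)}
$$
The relation between $(P)$ and $(HJ)$ is classical for bounded $u$ \cite{KR}. For
measures it was proposed in \cite{B1}, and established in \cite{B4,B5} for bounded
Lipschitz fluxes under \eqref{finite}. We show directly that \eqref{formal} makes
$U$ a viscosity solution. We then enclose every viscosity solution between two
Lipschitz solutions which are arbitrarily close in $L^1_\loc$.

Several ingredients have antecedents. Weights depending on the unknown appear in the
entropy conditions of \cite{ACM} for flux-limited diffusion. The enclosure just
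mentioned is a non-fattening statement in the sense of \cite{BSS}, and one of its
three cases is the usual argument for monotonically moving fronts. Our $L^\infty$
estimate measures nonlinearity by the distance from affine functions, as does
Marconi's length estimate for bounded solutions \cite{Ma}. Its proof follows a
superlevel set backwards in time, in the spirit of \cite{Mt}.

Section \ref{prel} fixes notation and Section \ref{main} states the results.
Section \ref{appr} contains the estimates for bounded solutions. Existence,
regularity and uniqueness are proven in Sections \ref{sexi}, \ref{sreg} and
\ref{suni}.

\section{Preliminaries}\label{prel}

\subsection{Radon measures and their primitives}

Let $\M$ be the space of finite signed Radon measures on $\R$, with norm
$\|u\|:=|u|(\R)$. We write $u=u_r\,dx+u_s$ and $u=u^+-u^-$ for the Lebesgue and
Jordan decompositions, and identify functions with absolutely continuous measures.
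A capital letter denotes the \emph{primitive} of the corresponding measure:
$U(x):=u((-\infty,x])$. We say that $u_n\to u$ \emph{strictly} if $u_n\to u$
weakly* and $\|u_n\|\to\|u\|$. In that case $u_n^\pm\to u^\pm$ narrowly, that is,
against bounded continuous functions. We fix standard mollifiers $\varrho_n$
supported in $(-1/n,1/n)$, and note that $\varrho_n*u\to u$ strictly.

\begin{lem}\label{strict}
Let $u_n\to u$ strictly, and let $W\in C(\R)$ satisfy $W\ge U+\delta$ for some
$\delta>0$. Then $U_n\le W$ in $\R$ for large $n$. Likewise, $W\le U-\delta$
implies $W\le U_n$ for large $n$.
\end{lem}

\begin{proof}
Otherwise, along a subsequence, $U_n(x_n)>W(x_n)$ and $x_n\to x\in[-\infty,\infty]$.
If $x$ is infinite, narrow convergence gives $U_n(x_n)-U(x_n)\to0$, a contradiction.
If $x$ is finite and $x\pm h$ are not atoms of $u$, then
$\limsup U_n(x_n)\le U(x-h)+u^+([x-h,x+h])$. As $h\to0$ the right-hand side tends to
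$\max\{U(x^-),U(x)\}\le W(x)-\delta$, again a contradiction.
\end{proof}

For $W\in BV_\loc(\R)$ and $g\in C(\R)$ set
$$
\hat g(W)(x):=\int_0^1 g\big(\theta W(x^+)+(1-\theta)W(x^-)\big)\,d\theta .
$$
If $G'=g$, the chain rule \cite[Theorem 3.96]{AFP} reads
\begin{equation}\label{chain}
[G(W)]_x=\hat g(W)\,W_x\quad\text{as measures.}
\end{equation}

For $u\in\M$ and an open set $O\subseteq\R$ let
$$
A(u;O):=\int_O\big(\sqrt{1+u_r^2}-1\big)\,dx+|u_s|(O),\qquad A(u):=A(u;\R).
$$
This is the supremum of $\langle u,\rho\rangle-\int(1-\sqrt{1-\rho^2})\,dx$ over
$\rho\in C_c(O)$, $|\rho|\le1$. Hence $A(\cdot\,;O)$ is weakly* lower
semicontinuous, and $A(\varrho_n*u)\le A(u)\le\|u\|$.

Let $f=f(x,y,p)\in C(\R^3)$ vanish for large $|x|$, and let
$f(x,y,p)/|p|\to f^\pm(x,y)$ locally uniformly as $p\to\pm\infty$. Set
$$
\mathcal G_f(u):=\int f(x,U,u_r)\,dx+\sum_\pm\int\!\!\int_0^1
f^\pm\big(x,\theta U(x)+(1-\theta)U(x^-)\big)\,d\theta\,du_s^\pm(x).
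$$
The next lemma is a known form of Reshetnyak's theorem.

\begin{lem}\label{resh}
Let $\{u_n\}$ be bounded in $\M$, $U_n\to U$ in $L^1_\loc(\R)$ and
$\limsup A(u_n)\le A(u)$. Then $\mathcal G_f(u_n)\to\mathcal G_f(u)$.
\end{lem}

\begin{proof}
Let $O=(-R,R)$ contain the support of $f$ in $x$, with $|u|(\{\pm R\})=0$. Lower
semicontinuity on $O$ and on $\R\setminus\overline O$ gives $A(u_n;O)\to A(u;O)$.
Now $2R+A(u;O)$ is the length of the graph of $U$ over $O$, completed by vertical
segments, that is, $|D\chi_{\{y<U(x)\}}|(O\times\R)$. Also, $\mathcal G_f(u)$ is the
integral over this graph of the positively $1$-homogeneous extension of
$f(x,y,\cdot)$, evaluated at the unit tangent \cite{DM}. The extension is
continuous up to the vertical directions, and the graphs lie in a bounded set. So
\cite[Theorem 2.39]{AFP} applies to the measures $D\chi_{\{y<U_n(x)\}}$.
\end{proof}

\subsection{Viscosity solutions}

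Subsolutions and supersolutions are always meant in the viscosity sense and, unless
otherwise stated, refer to $U_t+\varphi(U_x)=0$. We use the standard
\emph{comparison principle} \cite{CL1,Ba}, which holds for continuous $\varphi$ in
the following form. Let $\Omega$ be an open interval, bounded or not, and let
$\tau<\infty$. Let $Z$ be a bounded upper semicontinuous subsolution and $W$ a
bounded lower semicontinuous supersolution in $\Omega\times(0,\tau)$, both defined
up to the parabolic boundary, and let one of them be Lipschitz continuous. If
$Z\le W$ on the parabolic boundary, then $Z\le W$.

For a locally bounded function $W$ we denote by $\overline W$ and $\underline W$
its essential upper and lower limits, defined on the closure of its domain. As in
\cite{B5}, $U$ is a \emph{viscosity solution of $(HJ)$} if $\overline U$ is a
subsolution, $\underline U$ is a supersolution,
$\overline U(\cdot,0)\le\overline{U_0}$ and
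$\underline U(\cdot,0)\ge\underline{U_0}$.

\section{Main results}\label{main}

From now on $(H)$ holds and, except in Corollary \ref{conj}, $u_0\in\M$. We set
$C_\pm:=\lim_{p\to\pm\infty}\varphi(p)/p$ when the limit exists and is finite. We
call $\varphi$ \emph{saturated at $\pm\infty$} if $C_\pm$ exists and
$\varphi(p)-C_\pm p$ is bounded for $\pm p\ge0$.

Two changes of variables preserve all the notions below. The \emph{reflection}
replaces $u$ by $-u$ and $\varphi(p)$ by $-\varphi(-p)$, and exchanges the roles of
$+\infty$ and $-\infty$. The \emph{change of frame} replaces $U(x,t)$ by
$U(x+\lambda t,t)$ and $\varphi(p)$ by $\varphi(p)-\lambda p$.

\subsection{Definition of solution}

For $u\in\M$ and $k\in\R$ define the measures
\begin{gather*}
\Phi(u):=\varphi(u_r)+C_+u_s^+-C_-u_s^-,\\
E_k^\pm(u):=(u_r-k)^\pm+u_s^\pm,\qquad F_k^\pm(u):=q_k^\pm(u_r)+C_\pm u_s^\pm,
\end{gather*}
where $q_k^\pm(p):=\pm\chi_{\{\pm(p-k)>0\}}\,[\varphi(p)-\varphi(k)]$. If $C_\pm$
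does not exist, these expressions are only used when $u_s^\pm=0$.

\begin{definition}\label{sol}
A \emph{solution} of $(P)$ is a bounded, weakly* continuous map $u:(0,T)\to\M$ such
that:

\noindent $(i)$ $u(t)\to u_0$ strictly as $t\to0^+$;

\noindent $(ii)$ $u_s^\pm(t)=0$ for a.e.\ $t$ if $C_\pm$ does not exist, and
$\varphi(u_r)/(1+|u_r|)$ is essentially bounded in $\R\times(\tau,T)$ for every
$\tau>0$;

\noindent $(iii)$ $u_t+[\Phi(u)]_x=0$ in $\mathcal D'(S)$.
\end{definition}

\begin{definition}\label{comp}
A solution is \emph{compatible} if, with $w_k:=U-kx+\varphi(k)t$,
\begin{equation}\label{cc}
\int_0^T\Big\{\big\langle E_k^\pm(u(t)),\hat g(w_k)\,\zeta_t\big\rangle
+\big\langle F_k^\pm(u(t)),\hat g(w_k)\,\zeta_x\big\rangle\Big\}\,dt\ge0
\end{equation}
for both signs, all $k\in\R$, and all nonnegative $g\in C(\R)$ and
$\zeta\in C^1_c(S)$. Here $\hat g(w_k)$ is computed at fixed $t$.
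\end{definition}

\begin{remark}
Condition $(ii)$ is void when $C_+$ and $C_-$ exist, and it holds for solutions
which are bounded for $t\ge\tau>0$, as in \cite{LP}. The solutions of \cite{B1}
satisfy Definition \ref{sol}, by \cite[Propositions 3.1 and 3.3]{B1}. Weak*
convergence would not suffice in $(i)$: for $\varphi(u)=u^2/2$ the entropy solution
$(x/t)\chi_{\{|x|<\sqrt t\}}$ tends weakly* to $0$.
\end{remark}

\begin{remark}
For $g\equiv1$, \eqref{cc} gives Kru\v zkov's inequalities in the form used in
\cite{B1,B3}. It also contains the conditions of \cite{B2,B3}. Suppose that
$C_+=0$, that near $(0,\bar t)$ the singular part is a positive multiple of
$\delta_0$, and that $U$ is continuous up to $x=0$ from either side. Choose $g=0$
near $w_k(0^-,\bar t)$ and $g=1$ near $w_k(0^+,\bar t)$. For $\zeta$ supported near
$(0,\bar t)$ we get
$$
\iint_{\{x>0\}}\big\{(u_r-k)^-\zeta_t+q_k^-(u_r)\,\zeta_x\big\}\,dxdt\ge0 .
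$$
Since $\zeta$ need not vanish at $x=0$, the weak trace of $q_k^-(u_r)$ at $0^+$ is
nonpositive. This is the condition imposed at $0^+$ in those papers. The weight
$1-g$, with $0\le g\le1$, gives the one at $0^-$.
\end{remark}

\subsection{Existence and monotonicity}

\begin{theorem}\label{exi}
There is a semigroup $\{\Sg_t\}_{t\ge0}$ on $\M$, equal to the Kru\v zkov semigroup
on $L^1\cap L^\infty$, such that $u(t):=\Sg_tu_0$ is a compatible solution of $(P)$
for every $u_0\in\M$. Moreover, for all $t\ge0$:

\noindent $(i)$ $u(t)(\R)=u_0(\R)$;

\noindent $(ii)$ $\|(\Sg_tu_0-\Sg_t\tilde u_0)^+\|\le\|(u_0-\tilde u_0)^+\|$ for all
$\tilde u_0\in\M$;

\noindent $(iii)$ if $u_{0n}\to u_0$ strictly, and $\varphi_n$ satisfy $(H)$ and
converge to $\varphi$ locally uniformly, the corresponding solutions satisfy
$U_n(\cdot,t)\to U(\cdot,t)$ in $L^1_\loc(\R)$ and $u_n(t)\to u(t)$ weakly*.
\end{theorem}

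By $(iii)$, the approximations of \cite[Section 3.2]{B1} converge to $\Sg_tu_0$
without passing to a subsequence. The next statement extends
\cite[Proposition 3.3]{B1}. We write $\mathcal T_a$ for translation by $a$.

\begin{prop}\label{mono}
If $\varphi$ is saturated at $\pm\infty$, then
$u_s^\pm(t_2)\le\mathcal T_{C_\pm(t_2-t_1)}u_s^\pm(t_1)$ for $0\le t_1\le t_2$.
\end{prop}

\subsection{Waiting time and regularity}

Let $u(t)=\Sg_tu_0$ for $t\ge0$. We state upper bounds for $u$; lower bounds follow
by reflection. For $0\le a<k$ set
\begin{gather*}
m(a):=\sup\{u_0(I)-a|I|\;:\;I\text{ bounded interval}\}\le\|u_0^+\|,\\
\cN(a,k):=\inf_{\lambda\in\R}\ \osc_{p\in[a,k]}\,[\varphi(p)-\lambda p].
\end{gather*}

\begin{theorem}\label{smooth}
If $t\,\cN(a,k)>m(a)$, then $u(t)\le k$ as measures.
\end{theorem}

Define
$$
t_\pm:=\inf\{t>0\;:\;\pm u(t)\le k\text{ for some }k\in\R\},\qquad
t_0:=\max\{t_+,t_-\}.
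$$
If $\varphi$ is saturated at $+\infty$, set
$$
\omega(a):=\osc_{p\ge a}\,[\varphi(p)-C_+p],\qquad
\omega(\infty):=\lim_{a\to\infty}\omega(a).
$$

\begin{theorem}\label{wait}
$(i)$ If $\varphi$ is not saturated at $+\infty$, then $t_+=0$ for every $u_0$.

\noindent $(ii)$ Let $\varphi$ be saturated at $+\infty$. Then
$t_+\le m(a)/\omega(a)$ for all $a\ge0$ with $\omega(a)>0$, and $t_+>0$ if $u_0$ has
a positive atom. If $u_0\ge0$ and $\omega(0)>0$, then
\begin{equation}\label{two}
\frac{\max_xu_0(\{x\})}{\omega(0)}\le t_0\le\frac{\|u_0\|}{\omega(0)} .
\end{equation}

\noindent $(iii)$ Let $\varphi$ be saturated at $+\infty$. If $\omega(\infty)>0$,
then $t_+=0$ whenever $u_0$ has no positive atom. If $\omega(\infty)=0$, there is a
probability measure $u_0$ without atoms such that $u_s(t)\neq0$ for small $t>0$.
\end{theorem}

The bounds in \eqref{two} coincide for a Dirac mass. Consequently $m(a)$ cannot be
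replaced in Theorem \ref{smooth} by $c\,m(a)$ with $c<1$. For atoms there is also an
estimate which only involves the datum near the atom.

\begin{theorem}\label{local}
Let $\varphi$ be saturated at $+\infty$. Let $x_0\in\R$, $r>0$ and
$m:=u_0^+((x_0-r,x_0+r))$. Then
$$
u(t)(\{x_0+C_+t\})\le\big[m-t\,\omega(m/r)\big]^+\quad\text{for all }t\ge0 .
$$
\end{theorem}

\subsection{Uniqueness}

\begin{theorem}\label{uni}
For every $u_0\in\M$, the map $t\mapsto\Sg_tu_0$ is the only compatible solution of
$(P)$. Its primitive is a viscosity solution of $(HJ)$, and every bounded viscosity
solution of $(HJ)$ is equal to it a.e.\ in $S$.
\end{theorem}

The conjecture of \cite{B5} concerns data whose total mass may be infinite.

\begin{cor}\label{conj}
Let $\varphi\in W^{1,\infty}(\R)$ be nonconstant on every half-line $(c,\infty)$. Let
$u_0$ be a locally finite signed Radon measure satisfying \eqref{finite}, and let
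$u$ be the global entropy solution which satisfies the compatibility conditions of
\cite{B3,B5}. Then a positive Dirac mass at $x_0$ disappears no later than the
finite time $m/\omega(m/r)$, where $r>0$ is arbitrary and
$m:=u_0^+((x_0-r,x_0+r))$.
\end{cor}

\section{Approximating problems}\label{appr}

We recall the theory for bounded data, which in one space dimension only needs
$(H)$ \cite{K,KP,ABK}. For $v_0\in L^1(\R)\cap L^\infty(\R)$ there is a unique
bounded $v\in C([0,\infty);L^1(\R))$ with $v(0)=v_0$ and
\begin{equation}\label{kru}
[(v-k)^\pm]_t+[q_k^\pm(v)]_x\le0\quad\text{in }\mathcal D',\text{ for all }k\in\R .
\end{equation}
We call it the \emph{Kru\v zkov solution}. It is a weak solution and conserves
mass. The quantity $\|(v-\tilde v)^+(t)\|_{L^1}$ is nonincreasing for any two such
solutions. So is $\int E(v(t))\,dx$ for convex $E\ge0$ with $E(0)=0$; in particular
the bounds $\pm v\le k$, $k\ge0$, are preserved. The primitive $V$ is bounded and
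Lipschitz continuous, and $V_t=-\varphi(v)$ a.e.

Fix a sign, $k\in\R$, and nonnegative $g\in C(\R)$, $\zeta\in C^1_c(\R^2)$. For
$u\in\M$, with $w_k=U-kx+\varphi(k)t$, set
\begin{align*}
\cI(u,t)&:=\langle E_k^\pm(u),\hat g(w_k)\,\zeta(\cdot,t)\rangle,\\
\cJ(u,t)&:=\langle E_k^\pm(u),\hat g(w_k)\,\zeta_t(\cdot,t)\rangle
+\langle F_k^\pm(u),\hat g(w_k)\,\zeta_x(\cdot,t)\rangle .
\end{align*}

\begin{lem}\label{weighted}
A Kru\v zkov solution $v$ on $[t_1,t_2]$ satisfies
$$
\cI(v(t_2),t_2)-\cI(v(t_1),t_1)\le\int_{t_1}^{t_2}\cJ(v(t),t)\,dt .
$$
\end{lem}

\begin{proof}
By approximation we may take $g\in C^1$. Test \eqref{kru} with the Lipschitz
function $g(w_k)\zeta$. The terms containing $g'$ cancel, because
$(w_k)_t=\varphi(k)-\varphi(v)$ and $(w_k)_x=v-k$, so that
$(v-k)^\pm(w_k)_t+q_k^\pm(v)(w_k)_x=0$ a.e.
\end{proof}

Thus Kru\v zkov solutions are compatible. Their primitives are viscosity solutions.
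This is well known \cite{KR}; under $(H)$ it is also a special case of Proposition
\ref{visc}, whose proof only uses the definitions.

\subsection{An upper bound}

\begin{lem}\label{key}
Let $v$ be a Kru\v zkov solution, and let $m(a)$ be computed from $v_0$. Let
$0\le a<k$, $t>0$ and $x\in\supp(v(t)-k)^+$. Then there is $z\in\supp(v_0-k)^+$ such
that
\begin{equation}\label{keyest}
\osc_{c\in[a,k]}\big[t\varphi(c)-(x-z)c\big]\le m(a).
\end{equation}
In particular, $v(t)\le k$ if $t\,\cN(a,k)>m(a)$.
\end{lem}

\begin{proof}
\emph{Step 1: discretization.} Let $K:=\|v_0\|_\infty+k+1$, and let
$\varphi_n\to\varphi$ uniformly in $[-K,K]$, with $\varphi_n$ smooth. By comparison,
the viscosity solution with Hamiltonian $\varphi_n$ and datum $V_0$ differs from $V$
at time $t$ by at most $t\max_{[-K,K]}|\varphi_n-\varphi|$. Let $\Delta:=t/\nu$ and
$h:=\Delta\,(1+\max_{[-K,K]}|\varphi_n'|)$. Consider the Lax--Friedrichs scheme
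$W^0:=V_0$,
\begin{gather*}
W^{i+1}(y):=\frac{W^i(y+h)+W^i(y-h)}2-\Delta\,\varphi_n(p^i(y)),\\
p^i(y):=\frac{W^i(y+h)-W^i(y-h)}{2h}\qquad(y\in\R).
\end{gather*}
By the mean value theorem and induction, $|p^i|\le\|v_0\|_\infty$, and
$p^{i+1}(y)$ is a convex combination of $p^i(y\pm h)$. Similarly, for $c\in[a,k]$
and
$$
Y_c^i(y):=W^i(y)-cy+i\Delta\,\varphi_n(c),
$$
the value $Y_c^{i+1}(y)$ is a convex combination of $Y_c^i(y\pm h)$. The scheme is
monotone and consistent, so it converges uniformly to the viscosity solution as
$\nu\to\infty$ \cite{CL2}. We can therefore choose $\nu=\nu(n)$ so that $h\to0$ and
$W^\nu\to V(\cdot,t)$ uniformly as $n\to\infty$.

\emph{Step 2: a backward path.} Every neighbourhood of $x$ contains points
$y_1<y_2$ with $V(y_2,t)-V(y_1,t)>k(y_2-y_1)$. Summing increments of $W^\nu$ over
cells of length $2h$, we find for large $n$ a point $z_\nu$ with $p^\nu(z_\nu)>k$,
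and $z_\nu\to x$ as $n\to\infty$. By Step 1 there are $z_{\nu-1},\dots,z_0$ with
$|z_{i+1}-z_i|=h$ and $p^i(z_i)>k$. In particular
$\dist(z_0,\supp(v_0-k)^+)\le h$.

\emph{Step 3: the maximum principle on each side of the path.} Let
$\Lambda_i:=z_i+h+2h\mathbb Z$. For $c,c'\in[a,k]$ set
$$
P_i:=\sup\{Y_c^i(y):y\in\Lambda_i,\ y>z_i\},\qquad
Q_i:=\inf\{Y_{c'}^i(y):y\in\Lambda_i,\ y<z_i\}.
$$
Since $p^i(z_i)>c$, we have $Y_c^i(z_i-h)<Y_c^i(z_i+h)\le P_i$. If
$y\in\Lambda_{i+1}$ and $y>z_{i+1}$, then $y\pm h\in\Lambda_i$ and $y-h\ge z_i-h$.
Hence $P_{i+1}\le P_i$. In the same way $Q_{i+1}\ge Q_i$. Therefore
$$
Y_c^\nu(z_\nu+h)-Y_{c'}^\nu(z_\nu-h)\le P_0-Q_0 .
$$
Since $2p^\nu(z_\nu)\ge c+c'$, the left-hand side is at least
$t[\varphi_n(c)-\varphi_n(c')]-(c-c')z_\nu$. On the other hand, for $y'<z_0<y$,
$$
V_0(y)-V_0(y')-c(y-z_0)-c'(z_0-y')\le V_0(y)-V_0(y')-a(y-y')\le m(a),
$$
so that $P_0-Q_0\le m(a)-(c-c')z_0$. We have proven that
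$$
t[\varphi_n(c)-\varphi_n(c')]-(c-c')(z_\nu-z_0)\le m(a)
\quad\text{for all }c,c'\in[a,k].
$$
The choices $\{c,c'\}=\{a,k\}$ show that $z_0$ stays bounded as $n\to\infty$. Any of
its limit points $z$ satisfies \eqref{keyest}.
\end{proof}

\begin{lem}\label{limN}
As $k\to\infty$, $\cN(a,k)$ increases to $\omega(a)$ if $\varphi$ is saturated at
$+\infty$, and to $\infty$ otherwise.
\end{lem}

\begin{proof}
Monotonicity is clear, and so is $\cN(a,k)\le\omega(a)$ in the saturated case.
Suppose that the limit $\ell$ is finite, and choose $\lambda_k$ with
$\osc_{[a,k]}[\varphi(p)-\lambda_kp]\le\ell+1/k$. Comparing $p=a$ with $p=a+1$ shows
that $\lambda_k$ is bounded. A limit point $\lambda$ satisfies
$\osc_{[a,\infty)}[\varphi(p)-\lambda p]\le\ell$. Hence $\varphi$ is saturated,
$\lambda=C_+$ and $\omega(a)\le\ell$.
\end{proof}

\subsection{Barriers}

Let $z_0=\sum_{j=1}^Nc_j\delta_{x_j}$, with $x_1<\dots<x_N$ and $c_j\ne0$. Set
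$s_j:=\sgn c_j$ and $M:=\|z_0\|$, and fix $d>0$ with $x_{j+1}-x_j\ge8d$ for all $j$.
For $0<\ep<d$, let $v^\pm_0$ be obtained by spreading each mass $c_j$ uniformly over
the interval with endpoints $x_j$ and $x_j\mp s_j\ep$. In this subsection the signs
in $v^\pm$, $V^\pm$ and $B^\pm$ are labels. Then $V_0^-\le Z_0\le V_0^+$. Let $v^\pm$
be the corresponding Kru\v zkov solutions, so that $V^-\le V^+$.

\begin{prop}\label{gap}
For all $t\ge0$ and $R>0$,
$$
\lim_{\ep\to0}\int_{-R}^R(V^+-V^-)(x,t)\,dx=0 .
$$
\end{prop}

\begin{proof}
The case $t=0$ is clear, so let $t>0$. Fix a smooth $\sigma:\R\to[-1,1]$ with
compactly supported derivative and $\sigma=s_j$ in $[x_j-3d,x_j+3d]$. Then
\begin{equation}\label{shift}
V_0^+(x)=V_0^-(x+\ep\sigma(x)),\qquad V_0^-(x)=V_0^+(x-\ep\sigma(x))\qquad(x\in\R).
\end{equation}
The claim is invariant under reflection and change of frame, so three cases suffice.

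\smallskip
\emph{Case 1: $\varphi$ is not saturated at $-\infty$.} Let $a_j:=x_j+4d$ for
$1\le j<N$, $a_0:=-\infty$, $a_N:=\infty$, and
$\Lambda:=\max_{|p|\le M/d}|\varphi(p)|$. For $1\le j<N$ the functions
$$
Z_0(a_j)\pm\Big(M\min\big\{1,\tfrac1d\dist(x,[a_j-d,a_j+d])\big\}+\Lambda s\Big)
$$
are a supersolution and a subsolution, and at time $s=0$ they enclose $V_0^+$ and
$V_0^-$. Hence $|V^\pm(x,s)-Z_0(a_j)|\le\Lambda s$ for $|x-a_j|\le d$. In
$(a_{j-1},a_j)$ we have $V_0^+(x)=V_0^-(x+s_j\ep)$. Fix $\tau\in(0,t)$. Comparison
in $(a_{j-1},a_j)\times(0,\tau)$ gives
$$
V^+(x,\tau)\le V^-(x+s_j\ep,\tau)+2\Lambda\tau\quad\text{for }a_{j-1}<x<a_j .
$$
By Lemmas \ref{key} and \ref{limN}, applied after a reflection,
$v^-(\tau)\ge-K_\tau$ with $K_\tau$ independent of $\ep$. So
$V^-(x-\ep,\tau)\le V^-(x+\ep,\tau)+2K_\tau\ep$, and
$$
V^+(x,s)\le V^-(x+\ep,s)+2\Lambda\tau+2K_\tau\ep\quad\text{for all }x\in\R
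$$
at $s=\tau$. By comparison this also holds at $s=t$. The integral in the statement
is therefore at most $\ep M+4R(\Lambda\tau+K_\tau\ep)$. Let $\ep\to0$, and then
$\tau\to0$.

\smallskip
\emph{Case 2: $\varphi$ is saturated at both ends, and $C_+=-C_-=:\beta>0$.} Then
$\varphi(p)\ge\beta|p|-K$ for some $K$, so $V^+_t+\beta|V^+_x|\le K$ a.e. It follows
that $V^+(x,h)\le V_0^+(y)+Kh$ whenever $|x-y|\le\beta h$. Take $h:=\ep/\beta$. By
\eqref{shift}, $V^+(\cdot,h)\le V_0^-+Kh$, and by comparison
$V^+(\cdot,t+h)\le V^-(\cdot,t)+Kh$. Since $\varphi$ grows linearly and
$\|v^+(s)\|_{L^1}\le M$,
$$
\int_{-R}^R|V^+(x,t+h)-V^+(x,t)|\,dx
\le\int_t^{t+h}\!\!\int_{-R}^R|\varphi(v^+)|\,dxds\le Ch,
$$
with $C$ independent of $\ep$. The claim follows.

\smallskip
\emph{Case 3: $\varphi$ is saturated at both ends, and $C_+=C_-=0$.} Now $\varphi$ is
bounded. Let $K:=2(M+t\|\varphi\|_\infty)/d$. Apply Lemma \ref{key}, with $a=0$ and
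$k=K$, to $v^-$ and to its reflection at times $s\le t$. Inequality \eqref{keyest}
gives $|s\varphi(K)-(x-z)K|\le M$, that is, $|x-z|\le d/2$. Hence
\begin{equation}\label{away}
|v^-(x,s)|\le K\quad\text{if }\min_j|x-x_j|>3d/2,\ s\le t .
\end{equation}
Let $\ep\|\sigma'\|_\infty<1/2$ and $W(x,s):=V^-(x+\ep\sigma(x),s)$. If $\psi\in C^1$
and $W-\psi$ has a local minimum at $(x,s)$, $0<s<t$, then at that point
$$
\psi_s+\varphi(p)\ge0,\qquad\text{where }\psi_x=(1+\ep\sigma'(x))\,p .
$$
If $\sigma'(x)=0$, then $p=\psi_x$. Otherwise $|p|\le K$ by \eqref{away}, and
$|\psi_x-p|\le\ep K\|\sigma'\|_\infty$. Since $\varphi$ is uniformly continuous in
$[-2K,2K]$, there is $\eta_\ep\to0$ such that $W+\eta_\ep s$ is a supersolution. By
\eqref{shift} and comparison, $V^+(\cdot,t)\le W(\cdot,t)+\eta_\ep t$. Finally,
$\|W(\cdot,t)-V^-(\cdot,t)\|_{L^1}\le2\ep M$.
\end{proof}

\begin{prop}\label{barr}
Let $u_0\in\M$, $t\ge0$ and $R,\eta>0$. There are $\delta>0$ and bounded Lipschitz
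viscosity solutions $B^-\le B^+$ in $\R\times[0,\infty)$ such that
\begin{equation}\label{barrier}
B^-(\cdot,0)+\delta\le U_0\le B^+(\cdot,0)-\delta,\qquad
\int_{-R}^R(B^+-B^-)(x,t)\,dx\le\eta .
\end{equation}
Moreover, $|B^\pm(-\infty,t)|\le\eta$ and $|B^\pm(+\infty,t)-u_0(\R)|\le\eta$.
\end{prop}

\begin{proof}
A function of bounded variation is a uniform limit of step functions. So for each
$\delta>0$ there is $z_0$ as above with $|Z_0-U_0|\le\delta$ in $\R$. Set
$B^\pm:=V^\pm\pm2\delta$. Choose first $\delta$ and then $\ep$ small, and use
Proposition \ref{gap} and conservation of mass.
\end{proof}

We call $B^\pm$ \emph{barriers for time $t$}.

\section{Existence and monotonicity: Proofs}\label{sexi}

In this section and the next, $v_n$ is the Kru\v zkov solution with datum
$\varrho_n*u_0$.

Let $B^\pm$ be barriers for time $t$. By Lemma \ref{strict} and comparison,
$B^-\le V_n\le B^+$ for large $n$. Since $R$ and $\eta$ are arbitrary,
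$\{V_n(\cdot,t)\}$ is a Cauchy sequence in $L^1_\loc(\R)$. Its limit has total
variation at most $\|u_0\|$. By the last assertion of Proposition \ref{barr}, the
limit tends to $0$ at $-\infty$ and to $u_0(\R)$ at $+\infty$. It is therefore the
primitive $U(\cdot,t)$ of a measure
$$
u(t)=:\Sg_tu_0,\qquad\text{with }\ u(t)(\R)=u_0(\R),\quad\|u(t)\|\le\|u_0\|,
$$
and $v_n(t)\to u(t)$ weakly*. On $L^1\cap L^\infty$ we recover the Kru\v zkov
semigroup, by $L^1$ contraction.

\begin{lem}\label{props}
$(a)$ If $W$ is a Lipschitz supersolution, bounded on bounded time intervals, and
$U_0\le W(\cdot,0)$, then $U\le W$. The analogue holds for subsolutions.

\noindent $(b)$ $\Sg_t\Sg_s=\Sg_{t+s}$, and claims $(i)$--$(iii)$ of Theorem
\ref{exi} hold.

\noindent $(c)$ $u$ is weakly* continuous, and $u(t)\to u_0$ strictly as $t\to0^+$.

\noindent $(d)$ The function $t\mapsto A(u(t))$ is nonincreasing.

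\noindent $(e)$ If $t\,\cN(a,k)>m(a)$, then $u(t)\le k$.
\end{lem}

\begin{proof}
$(a)$ We have $V_n(\cdot,0)=\varrho_n*U_0\le W(\cdot,0)+C/n$. Apply comparison and
let $n\to\infty$.

$(b)$ Let $B^\pm$ be barriers for time $t+s$. By $(a)$, $B^-\le U\le B^+$ at all
times. Applying $(a)$ again from time $s$, we see that the primitive of $\Sg_tu(s)$
lies between $B^-(\cdot,t+s)$ and $B^+(\cdot,t+s)$. So does $U(\cdot,t+s)$. Since $R$
and $\eta$ are arbitrary, the two coincide.

Claim $(i)$ has been proven. Claim $(ii)$ holds for the mollified data and passes to
the limit by lower semicontinuity. For $(iii)$, let $B^\pm$ be barriers for time $t$
with Lipschitz constant $K$, and let $\ep_n:=\max_{[-K,K]}|\varphi_n-\varphi|$. Then
$B^++\ep_ns$ is a supersolution and $B^--\ep_ns$ is a subsolution for $\varphi_n$.
By Lemma \ref{strict} and $(a)$, they enclose $U_n$ for large $n$. Hence
$\limsup\|U_n(\cdot,t)-U(\cdot,t)\|_{L^1(-R,R)}\le\eta$.

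$(c)$ Barriers for time $t$ are continuous and enclose $U$ at all times. Hence
$\limsup_{s\to t}\|U(\cdot,s)-U(\cdot,t)\|_{L^1(-R,R)}\le\eta$. This gives weak*
continuity in $[0,\infty)$. At $t=0$ the convergence is strict because
$\|u(s)\|\le\|u_0\|$.

$(d)$ We have $A(u(t))\le\liminf A(v_n(t))\le\liminf A(\varrho_n*u_0)\le A(u_0)$. Now
use the semigroup property.

$(e)$ Mollification does not increase $m(a)$, so $v_n(t)\le k$ by Lemma \ref{key}.
\end{proof}

Weak* convergence is not enough to pass to the limit in \eqref{cc}. We obtain the
stronger convergence required by Lemma \ref{resh} by restarting the approximation at
many times.

\begin{proof}[Proof of Theorem \ref{exi}]
Fix $\tau>0$. If $\varphi$ is not saturated at $\pm\infty$, Lemma \ref{props}$(e)$,
Lemma \ref{limN} and reflection give $K$ such that $\pm u(t)\le K$ for $t\ge\tau$.
At a saturated end, $\varphi$ grows at most linearly. Thus conditions $(i)$ and
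$(ii)$ of Definition \ref{sol} hold. It remains to prove \eqref{cc} and the equation.

Fix a sign, $k$, $g$ and $\zeta$, with $\supp\zeta\subset\R\times(\tau,\tau')$. We may
take $K>|k|$. The bounds $\pm u(t)\le K$ are inherited by the mollifications of
$u(t)$ and by the Kru\v zkov solutions starting from them. So nothing below is
affected if, at each unsaturated end, we make $\varphi$ constant beyond $\pm K$. We
may therefore assume that $C_+$ and $C_-$ exist. Then $\cI(\cdot,t)$ and
$\cJ(\cdot,t)$ are functionals of the form $\mathcal G_f$, and they are bounded on
bounded subsets of $\M$, uniformly in $t$. Moreover, if $G'=g$, \eqref{chain} gives
$$
\cI(u,t)=\big\langle([G(w_k)]_x)^\pm,\zeta(\cdot,t)\big\rangle .
$$
Hence $\cI(\cdot,t)$ is lower semicontinuous along bounded sequences in $\M$ whose
primitives converge in $L^1_\loc$.

For $j\in\mathbb N$ let $t_i:=\tau+i(\tau'-\tau)/j$, $0\le i\le j$. On $[t_i,t_{i+1})$
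let $v^{j,n}$ be the Kru\v zkov solution equal to $\varrho_n*u(t_i)$ at time $t_i$.
By the semigroup property, $V^{j,n}(\cdot,t)\to U(\cdot,t)$ in $L^1_\loc$ as
$n\to\infty$. This holds for every $t$, and also for the left limits at $t_{i+1}$.
Apply Lemma \ref{weighted} on each interval. Use Lemma \ref{resh} at the left
endpoint and lower semicontinuity at the right endpoint. Summing over $i$ gives
$$
\liminf_{n\to\infty}\int_\tau^{\tau'}\!\cJ(v^{j,n}(t),t)\,dt\ge
\sum_{i=0}^{j-1}\big[\cI(u(t_{i+1}),t_{i+1})-\cI(u(t_i),t_i)\big]=0 .
$$
Choose $n=n(j)$ so that $v^j:=v^{j,n(j)}$ satisfies
$$
\int_\tau^{\tau'}\!\cJ(v^j(t),t)\,dt\ge-\frac1j,\qquad
\int_\tau^{\tau'}\!\!\int_{-j}^j|V^j-U|\,dxdt\le2^{-j}.
$$
Then $V^j(\cdot,t)\to U(\cdot,t)$ in $L^1_\loc$ for a.e.\ $t$. For
$t\in[t_i,t_{i+1})$ we have $A(v^j(t))\le A(u(t_i))$. Hence
$\limsup_jA(v^j(t))\le A(u(t))$ at every continuity point of the monotone function
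$A(u(\cdot))$. By Lemma \ref{resh}, $\cJ(v^j(t),t)\to\cJ(u(t),t)$ for a.e.\ $t$.
Dominated convergence gives $\int\cJ(u(t),t)\,dt\ge0$, which is \eqref{cc}.

The same argument applies to $\cI(u,t)=\pm\langle u,\zeta\rangle$ and
$\cJ(u,t)=\pm\{\langle u,\zeta_t\rangle+\langle\Phi(u),\zeta_x\rangle\}$, and yields
condition $(iii)$ of Definition \ref{sol}.
\end{proof}

\begin{remark}
In the setting of \cite{B1} no modification of $\varphi$ is needed, and one can take
$\tau=0$. The argument then applies to
$\cI(u,t)=\langle E(u_r)+C_Eu_s,\zeta\rangle$, for every convex entropy $E$ admitted
in \cite[Definition 3.2]{B1}. So $\Sg_tu_0$ is an entropy solution in that sense, and
the nondegeneracy hypothesis of \cite[Theorem 3.2$(ii)$]{B1} can be dropped.
\end{remark}

\begin{proof}[Proof of Proposition \ref{mono}]
By reflection, change of frame and the semigroup property, it suffices to consider
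the plus sign, $C_+=0$ and $t_1=0$. Let $k\ge0$ and $0\le\rho\in C^1_c(\R)$. We have
$$
|q_k^+(v_n)|\le\omega(k)\chi_{\{v_n>k\}},\qquad k\,|\{v_n(s)>k\}|\le\|u_0\|,
$$
and $(\varrho_n*u_0-k)^+\le\varrho_n*E_k^+(u_0)$. Testing \eqref{kru} with $\rho$ and
using lower semicontinuity, we get
\begin{equation}\label{loce}
\langle E_k^+(u(t)),\rho\rangle\le\langle E_k^+(u_0),\rho\rangle
+t\,\omega(k)\min\Big\{\|\rho'\|_{L^1},\ \frac{\|u_0\|\,\|\rho'\|_\infty}k\Big\},
\end{equation}
where for $k=0$ the minimum means $\|\rho'\|_{L^1}$. Letting $k\to\infty$ gives
$u_s^+(t)\le u_{0s}^+$.
\end{proof}

\section{Regularity: Proofs}\label{sreg}

Theorem \ref{smooth} is Lemma \ref{props}$(e)$. Whenever $\varphi$ is saturated at
$+\infty$, we assume in this section that $C_+=0$, as we may by a change of frame.

\begin{proof}[Proof of Theorem \ref{wait}]
Claim $(i)$ and the upper bounds in $(ii)$ follow from Theorem \ref{smooth} and Lemma
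\ref{limN}. Note that $u\ge0$, hence $t_0=t_+$, if $u_0\ge0$.

For the lower bounds, let the atom be at $x=0$ and set $M:=\|u_0\|$. For $K\ge0$ let
$$
\gamma_K:=\sup_{x\ge0}\,[U_0(0)-U_0(x)-Kx],\qquad
\gamma_K':=\sup_{x<0}\,[U_0(x)-U_0(0^-)+Kx].
$$
Both tend to $0$ as $K\to\infty$, and both vanish for $K=0$ if $u_0\ge0$. Let $W_\ep$
be equal to $-M$ for $x\le0$, equal to $\max\{U_0(0)-\gamma_K-Kx,-M\}$ for $x\ge\ep$,
and affine in between. Then $W_\ep\le U_0$ and $W_\ep'\ge-K$. Therefore
$W_\ep-t\sup_{[-K,\infty)}\varphi$ is a subsolution. By Lemma \ref{props}$(a)$,
letting $\ep\to0$,
$$
U(x,t)\ge U_0(0)-\gamma_K-Kx-t\sup_{[-K,\infty)}\varphi\quad\text{for }x>0 .
$$
The symmetric construction of a supersolution gives
$$
U(x,t)\le U_0(0^-)+\gamma_K'-Kx-t\inf_{[-K,\infty)}\varphi\quad\text{for }x<0 .
$$
Hence
\begin{equation}\label{lower}
u(t)(\{0\})\ge u_0(\{0\})-\gamma_K-\gamma_K'-t\osc_{[-K,\infty)}\varphi .
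\end{equation}
For large $K$ this shows that $t_+>0$. If $u_0\ge0$, the choice $K=0$ gives the first
inequality in \eqref{two}.

$(iii)$ We have $m(a)\le\sup\{u_0^+(I):|I|\le\|u_0\|/a\}$. If $u_0^+$ has no atoms,
this tends to $0$ as $a\to\infty$, and the first claim follows from $(ii)$.

Now let $\omega(\infty)=0$, and set
$\kappa_t(\ell):=\inf_{k\ge0}\{k\ell+2t\omega(k)\}$. Let $F$ be a compact null set
whose bounded complementary intervals $G_j$ satisfy
\begin{equation}\label{carl}
\sum_j\kappa_1(|G_j|)<\infty,
\end{equation}
and let $u_0$ be a probability measure on $F$. In \eqref{loce} let $\rho$ increase to
$\chi_{G_j}$, with $\|\rho'\|_{L^1}\le2$. This gives $u(t)(G_j)\le\kappa_t(|G_j|)$.
With $k=0$ we see that each of the two unbounded intervals has mass at most
$2t\omega(0)$. By conservation of mass,
$$
u(t)(F)\ge1-4t\omega(0)-\sum_j\kappa_t(|G_j|).
$$
For $t\le1$ we have $\kappa_t\le\min\{\kappa_1,2t\omega(0)\}$, so the right-hand side
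tends to $1$ as $t\to0$. Thus $u_s(t)\ne0$ for small $t$.

Finally, $\kappa_1(\ell)\to0$ as $\ell\to0$. Take for $F$ the symmetric Cantor set
whose $n$-th stage consists of $2^n$ intervals of length $\ell_n$, where
$\ell_{n+1}\le\ell_n/3$ and $\kappa_1(\ell_n)\le4^{-n}$. Then \eqref{carl} holds, and
$F$ carries a probability measure without atoms.
\end{proof}

The idea of the next proof is that, as long as an atom survives, the largest mass of
an interval of given length containing it cannot increase.

\begin{proof}[Proof of Theorem \ref{local}]
By Theorem \ref{exi}$(ii)$, $u(t)\le\Sg_tu_0^+$. So we may assume that $u_0\ge0$, and
also that $x_0=0$. Suppose that $\mu:=u(t)(\{0\})>0$, and fix $c,c'>m/r$. It suffices
to show that
\begin{equation}\label{goal}
\mu+t[\varphi(c)-\varphi(c')]\le m .
\end{equation}

By Proposition \ref{mono}, $u(s)(\{0\})\ge\mu$ for $s\le t$, and every atom of $u(s)$
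is an atom of $u_0$. The functions $V_n$ and $U$ are nondecreasing in $x$. They are
equi-Lipschitz in time, because $\varphi$ is bounded in $[0,\infty)$. Consequently,
if $y$ is not an atom of $u_0$, then $V_n(y,s)\to U(y,s)$ as $n\to\infty$ and
$U(y+h,s)-U(y-h,s)\to0$ as $h\to0$, both uniformly in $s\in[0,t]$.

Choose $l<r$ such that $c,c'>m/l$ and $\pm l$ are not atoms of $u_0$. Let
$h<\min\{l,r-l\}/2$ be small, and such that none of the points $\pm h$, $l\pm h$,
$-l\pm h$ is an atom of $u_0$. For large $n$ and all $s\in[0,t]$,
\begin{equation}\label{steep}
V_n(h,s)-V_n(-h,s)>\max\big\{2hc,\ 2hc',\ V_n(\pm l+h,s)-V_n(\pm l-h,s)\big\}.
\end{equation}

Consider $D(x,s):=V_n(x+l,s)-V_n(x,s)$ in $[-l-h,h]\times[0,t]$. It is a difference
of solutions, so by comparison its maximum is attained on the parabolic boundary. By
\eqref{steep}, $D(h,s)<D(-h,s)$ and $D(-l-h,s)<D(-l+h,s)$. Hence the maximum is
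attained at $s=0$, and for large $n$
\begin{equation}\label{window}
D\le V_n(l+h,0)-V_n(-l-h,0)\le m .
\end{equation}

Next consider $Y_c:=V_n-cx+s\varphi(c)$ in $[-h,l-h]\times[0,t]$, again a difference
of solutions. By \eqref{window}, the inequality $cl>m$, and \eqref{steep},
$$
Y_c(l-h,s)<Y_c(-h,s)<Y_c(h,s).
$$
So the maximum of $Y_c$ is attained at $s=0$, whence
$$
V_n(h,t)-ch+t\varphi(c)\le V_n(l,0)+ch .
$$
Similarly $Y_{c'}(-l+h,s)>Y_{c'}(h,s)>Y_{c'}(-h,s)$. So the minimum of $Y_{c'}$ in
$[-l+h,h]\times[0,t]$ is attained at $s=0$, whence
$$
V_n(-h,t)+c'h+t\varphi(c')\ge V_n(-l,0)-c'h .
$$
Subtracting, we get
$V_n(h,t)-V_n(-h,t)+t[\varphi(c)-\varphi(c')]\le m+2(c+c')h$. Letting $n\to\infty$
and then $h\to0$ proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{examples}]
$(i)$ By Proposition \ref{mono}, $u_s(t)$ is a multiple of $\delta_0$. Its mass is
determined by \eqref{lower} with $K=0$ and by Theorem \ref{local} with $r\to\infty$.
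The value of $t_0$ follows from \eqref{two}.

$(ii)$ Here $\omega(k)=(1+k)^{-2}$, and the choice $k=\ell^{-1/3}$ gives
$\kappa_1(\ell)\le3\ell^{2/3}$. Since $3^{2/3}>2$, the middle-thirds set satisfies
\eqref{carl}. By Proposition \ref{mono}, $u_s(t)$ has no atoms.
\end{proof}

\section{Uniqueness: Proofs}\label{suni}

\begin{lem}\label{Ut}
Let $u$ be a solution of $(P)$. For every bounded interval $I$ and $0<t_1<t_2<T$,
$$
\int_I[U(x,t_2)-U(x,t_1)]\,dx=-\int_{t_1}^{t_2}\Phi(u(t))(I)\,dt .
$$
\end{lem}

\begin{proof}
Let $\rho\in C_c(\R)$ and $P(x):=\int_x^\infty\rho$, so that
$\langle u(t),P\rangle=\int\rho\,U(\cdot,t)\,dx$. Test the equation between $t_1$ and
$t_2$ with $P(x)\chi(x/R)$, where $\chi\in C_c^1(\R)$ equals $1$ near $0$. By
Definition \ref{sol}$(ii)$ and continuity of $\varphi$ at $0$, for each $\eta>0$ there
is $L_\eta$ with $|\Phi(u(t))|\le\eta\,dx+L_\eta|u(t)|$ for a.e.\ $t>t_1$. So the term
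containing $\chi'$ is at most $C(\eta+L_\eta/R)$. Letting $R\to\infty$ and then
$\eta\to0$ proves the formula with $\rho$ in place of $\chi_I$. Now let
$\rho\to\chi_I$ pointwise and boundedly.
\end{proof}

\begin{prop}\label{visc}
The primitive of a compatible solution of $(P)$ is a bounded viscosity solution of
$(HJ)$.
\end{prop}

\begin{proof}
Clearly $|U|\le\sup_t\|u(t)\|$. If $W$ is continuous and $W\ge U_0+\delta$ for some
$\delta>0$, Lemma \ref{strict} gives $U(\cdot,t)\le W$ for small $t$. Taking the
infimum over such $W$ we get $\overline U(\cdot,0)\le\overline{U_0}$. By reflection,
it only remains to show that $\overline U$ is a subsolution.

Suppose that $\psi\in C^1$, that $\overline U-\psi$ has a local maximum at
$(\bar x,\bar t)\in S$, and that
$$
k:=\psi_x(\bar x,\bar t),\qquad\alpha:=\psi_t(\bar x,\bar t)+\varphi(k)>0 .
$$
Let $w:=w_k-\overline{w_k}(\bar x,\bar t)$. Then $\overline w(\bar x,\bar t)=0$ and
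\begin{equation}\label{taylor}
\overline w(x,t)\le\alpha(t-\bar t)+o(|x-\bar x|+|t-\bar t|).
\end{equation}
Set $\eta:=\alpha/64$. By Definition \ref{sol}$(ii)$ and continuity of $\varphi$ at
$k$, there is $L\ge1$ such that, for a.e.\ $t>\bar t/2$,
\begin{equation}\label{speed}
|\Phi(u)-\varphi(k)|\le L|u-k|+\eta,\qquad |F_k^+(u)+F_k^-(u)|\le L|u-k|+\eta
\end{equation}
as measures. Fix $r>0$ so small that $[\bar t-r,\bar t+r]\subset(\bar t/2,T)$ and, by
\eqref{taylor},
\begin{equation}\label{start}
w\le b:=-\alpha r/2\quad\text{a.e.\ for }|x-\bar x|<4Lr,\ \ \bar t-r<t<\bar t-3r/4 .
\end{equation}
Choose a continuous $g:\R\to[0,1]$ with $g=0$ in $(-\infty,b]$ and $g=1$ in
$[b+\eta r,\infty)$. Let $G(y):=\int_b^yg$, so that
\begin{equation}\label{G}
y-b-\eta r\le G(y)\le(y-b)^+ .
\end{equation}
By \eqref{chain}, $\mu_t:=|[G(w(\cdot,t))]_x|=\hat g(w)\,|u(t)-k|$.

\emph{Step 1: $G(w)$ has small variation in $I:=(\bar x-Lr,\bar x+Lr)$.} Let
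$\theta\in C^1(\R)$ be nonincreasing, equal to $1$ in $(-\infty,3Lr]$ and to $0$ in
$[4Lr,\infty)$. For $|t-\bar t|<r$ set
$$
\Theta(x,t):=\theta\big(|x-\bar x|+L(t-\bar t+r)\big).
$$
Then $\Theta=1$ for $x\in I$, $\Theta_t+L|\Theta_x|=0$, and $\int|\Theta_x|\,dx=2$. Add
the two inequalities \eqref{cc}, with weight $\hat g(w)$ and $\zeta=\beta(t)\Theta$,
where $0\le\beta\in C_c^1(\bar t-r,\bar t+r)$. By \eqref{speed},
$$
\frac d{dt}\langle\mu_t,\Theta(\cdot,t)\rangle\le2\eta
\quad\text{in }\mathcal D'(\bar t-r,\bar t+r).
$$
By \eqref{start}, $\langle\mu_t,\Theta(\cdot,t)\rangle=0$ for a.e.\ $t$ near
$\bar t-r$. Hence $\mu_t(I)\le4\eta r$ for a.e.\ $t\in(\bar t-r,\bar t+r)$.

\emph{Step 2: $w$ stays negative.} Take such a $t$, and suppose that
$\sup_Iw(\cdot,t)>b+6\eta r$. By \eqref{G}, $\sup_IG(w)>5\eta r$. By Step 1,
$G(w)>\eta r$ throughout $I$, so $w>b+\eta r$ and $\hat g(w)=1$ there. Thus
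\begin{equation}\label{alt}
\sup_Iw(\cdot,t)>b+6\eta r\quad\Longrightarrow\quad
\osc_Iw(\cdot,t)\le|u(t)-k|(I)\le4\eta r .
\end{equation}
Let $f(t)$ be the mean of $w(\cdot,t)$ over $I$. By Lemma \ref{Ut}, $f$ is Lipschitz
continuous and $f'(t)=-[\Phi(u(t))-\varphi(k)](I)/(2Lr)$. By \eqref{speed} and
\eqref{alt}, $|f'|\le3\eta$ a.e.\ where $f>b+6\eta r$. Since $f(\bar t-r)\le b$, it
follows that $f\le b+12\eta r$ in $(\bar t-r,\bar t+r)$. Using \eqref{alt} once more,
$$
w\le b+16\eta r=-\alpha r/4\quad\text{a.e.\ in }I\times(\bar t-r,\bar t+r).
$$
This contradicts $\overline w(\bar x,\bar t)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uni}]
Let $U$ be the primitive of $\Sg_tu_0$. By Theorem \ref{exi} and Proposition
\ref{visc} it is a viscosity solution of $(HJ)$. Let $W$ be any bounded viscosity
solution, and let $B^\pm$ be barriers for a time $t\in(0,T)$. By \eqref{barrier} and
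comparison, $B^-\le\underline W\le\overline W\le B^+$. By Lemma \ref{props}$(a)$,
$B^-\le U\le B^+$. Since $R$ and $\eta$ are arbitrary,
$\underline W(\cdot,t)=\overline W(\cdot,t)=U(\cdot,t)$ a.e.\ in $\R$. Hence $W=U$
a.e.\ in $S$.

By Proposition \ref{visc} this applies to the primitive of any compatible solution.
That solution thus equals $\Sg_tu_0$ for a.e.\ $t$, and by weak* continuity for every
$t$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{conj}]
By \cite[Section 4.1]{B5}, $u$ is continuous in time with values in the locally
finite measures, and $u=U_x$, where $U$ is a locally bounded viscosity solution of
$(HJ)$ with $U_0'=u_0$. Let $L$ be the Lipschitz constant of $\varphi$ and let $R>2$.
Denote by $u_0^R\in\M$ the restriction of $u_0$ to $(-R,R)$. After adding a constant
to $U$, we may assume that $U_0$ agrees in $(-R,R)$ with the primitive of $u_0^R$.

Let $B^\pm$ be any barriers for $u_0^R$, and for $t<(R-2)/L$ set
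$P:=\Lambda\,[(|x|+Lt-R+2)^+]^2$. Since $P_t=L|P_x|$, the function $B^++P$ is a
supersolution and $B^--P$ is a subsolution. For large $\Lambda$, comparison in
$\{|x|<R-1,\ 0<t<(R-2)/L\}$ gives
$$
B^-\le\underline U\le\overline U\le B^+\quad\text{where }|x|+Lt<R-2 .
$$
As in the previous proof, it follows that $u(t)=\Sg_tu_0^R$ in
$\{|x|<R-2-Lt\}$. Given $t$, take $R>|x_0|+r+Lt+2$ and apply Theorem \ref{local} to
$u_0^R$, with $C_+=0$. This gives $u(t)(\{x_0\})\le[m-t\omega(m/r)]^+$. Finally,
$\omega(m/r)>0$ because $\varphi$ is not constant in $(m/r,\infty)$.
\end{proof}

\end{document}
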